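\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\sh}{\mathbin{\#}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Her}{Her}

\begin{document}

\title[Einstein metrics on almost all homogeneous spaces]{Invariant Einstein metrics on almost all homogeneous spaces of compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

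\begin{abstract}
We prove that a homogeneous space $G/H$ of a compact classical group has an invariant Einstein metric if $\dim H/\dim G$ is small and no proper irreducible $H$-submodule nearly fills the standard module. It follows that almost all quotients of compact simple Lie groups by semisimple subgroups are Einstein. Furthermore, we prove the finiteness conjecture for almost all real, complex and quaternionic flag manifolds with any given number of blocks.
\end{abstract}

\maketitle

\section{Introduction}
An Einstein metric is a Riemannian metric whose Ricci tensor is a constant multiple of the metric. For invariant metrics on a compact homogeneous space $G/H$ this condition is a system of algebraic equations. The system need not have a solution, even for $G$ simple \cite{WZ,Bo2}, and the basic problem is to decide when it has one.

There are two main approaches. The first is to solve the equations when there are few unknowns. For example, every three-locally-symmetric space has an invariant Einstein metric \cite{Ni}. Chen, Kang and Liang \cite{CKL} classified these spaces for $G$ simple and found the Einstein metrics on the new ones, see also \cite{CN}. Spaces $SO(n)/SO(l)$ with many Einstein metrics are given in \cite{ADN}. The second approach is variational. It gives existence when $H$ is maximal \cite{WZ}, and more generally when a graph or a complex built from the intermediate subalgebras has nontrivial topology \cite{BWZ,Bo1,Gr,BK}. Applications to simple subgroups of classical groups of large rank are given in \cite{Bo1}. But for a general subgroup the number of unknowns is huge, and the complex may be unknown or contractible.

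In this paper we prove an existence theorem which uses neither the isotropy summands nor the intermediate subalgebras. Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, let $V=\mathbb F^N$ with $N\geq5$, and let $G=SO(N)$, $SU(N)$ or $Sp(N)$ respectively. Up to coverings, which do not affect the problem, these are all but finitely many compact simple Lie groups. Let $H$ be any closed subgroup. By a \emph{constituent} we mean an irreducible $H$-invariant $\mathbb F$-subspace of $V$. Our main result, Theorem~\ref{main}, gives an absolute constant $c$ such that for every $0<\delta\leq\frac13$ the following holds.

\smallskip
\emph{If $\dim H\leq\delta^c\dim G$ and no constituent has dimension strictly between $(1-\delta)N$ and $N$, then $G/H$ has an invariant Einstein metric.}
\smallskip

The condition on constituents cannot be omitted. As a consequence, existence is the rule for simple groups: among the conjugacy classes of connected semisimple subgroups $H$, the proportion for which $G/H$ has no invariant Einstein metric tends to zero as $N\to\infty$.

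We also consider the conjecture of B\"ohm, Wang and Ziller \cite{BWZ} that the Einstein equations have finitely many solutions if the isotropy summands are pairwise inequivalent. Bettiol and Friedman \cite{BF} prove it when a certain discriminant of the structure constants is nonzero, and show that this test fails for some flag manifolds. We give a test which involves only the dimensions of the summands.

The sections are arranged in the following way. In Section 2, we turn the Einstein equation of $G/H$ into an equation for an operator on the whole Lie algebra of $G$. In Section 3, we give approximate solutions for trivial $H$, and invert the linearized equation with bounds in the operator norm which do not depend on $N$. The existence theorems are proved in Section 4, and the finiteness theorem in Section 5.

\begin{remark}
Our approximate solutions are naturally reductive metrics of the kind studied by Jensen \cite{Je} and D'Atri and Ziller \cite{DZ}. Approximate solutions are also corrected to Einstein metrics by Fang \cite{Fa}, on one particular sequence of quotients of $PU(2^n)$. We do not compute $c$. We do not settle the existence problem for large subgroups, or the finiteness conjecture in general.
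\end{remark}

\section{Einstein metrics on $G/H$ and symmetric operators on $\g$}

Denote by $\g,\h$ the Lie algebras of $G,H$, and by $\langle\cdot,\cdot\rangle$ the negative of the Killing form of $\g$. Then $\langle X,Y\rangle=-c_N\tr_{\mathbb R}(XY)$, where the trace is taken on $V$ and $c_N=N-2$, $N$, $N+1$ respectively. Let $\Sym(\g)$ be the space of symmetric operators on $\g$. We write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Hilbert--Schmidt norm, and $\Pi_{\mathfrak l}$ for the orthogonal projection onto a subspace $\mathfrak l$.

We use the product $\sh$ of \cite{Ha,BW}, normalized by
$$\langle(A\sh B)X,Y\rangle=-\tr(A\circ\ad X\circ B\circ\ad Y).$$
It is a commutative product on $\Sym(\g)$ with $1\sh1=1$. If $\{e_\alpha\}$ is an orthonormal basis with $Ae_\alpha=\lambda_\alpha e_\alpha$, then
\begin{equation}\label{sharp}
A\sh B=-\sum_\alpha\lambda_\alpha\,\ad e_\alpha\circ B\circ\ad e_\alpha.
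\end{equation}
Hence $A\sh B\geq0$ for $A,B\geq0$, and $\tr((A\sh B)E)$ is symmetric in $A,B,E$.

\begin{lemma}\label{bound}
\begin{enumerate}
\item If $-D\leq E\leq D$, then $\|E\sh B\|\leq\|D\sh1\|\,\|B\|$. In particular, $\|A\sh B\|\leq\|A\|\,\|B\|$.
\item If $\mathfrak l$ is a subalgebra of $\g$, then $\|\Pi_{\mathfrak l}\sh1\|\leq4\sqrt{\dim\mathfrak l}/(N-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\|B\|\leq1$, then
$$2(D\sh1\pm E\sh B)=(D+E)\sh(1\pm B)+(D-E)\sh(1\mp B)\geq0.$$

(2) Let $\{e_\alpha\}$ be an orthonormal basis of $\mathfrak l$, and let $\omega$ be the largest eigenvalue of $-\sum e_\alpha^2$ on $V$. Take an irreducible real $\mathfrak l$-submodule $W$ of its eigenspace, of dimension $n$. The quadratic form $-\tr_{\mathbb R}(X^2|_W)$ on $\mathfrak l$ has trace $n\omega$ and is at most $\langle X,X\rangle/c_N$. Its rank is at most $\min(\dim\mathfrak l,n^2)\leq n\sqrt{\dim\mathfrak l}$. So $\omega\leq\sqrt{\dim\mathfrak l}/c_N$. Finally,
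$$\langle(\Pi_{\mathfrak l}\sh1)X,X\rangle=c_N\sum|e_\alpha X-Xe_\alpha|^2\leq4c_N\sum|e_\alpha X|^2\leq4\omega\langle X,X\rangle.\qedhere$$
\end{proof}

Put $\Pi=\Pi_\h$ and $\m=\h^\perp$. For a positive definite $\Ad H$-invariant $P\in\Sym(\g)$, define
$$U=P^{-1},\qquad\bar P=P-P\Pi(\Pi P\Pi)^{-1}\Pi P,\qquad\bar U=(1-\Pi)U(1-\Pi),$$
where $\Pi P\Pi$ is inverted on $\h$. Both $\bar P$ and $\bar U$ vanish on $\h$, and $\bar P\bar U=1-\Pi$. Thus $\langle\bar P\cdot,\cdot\rangle$ defines an invariant metric on $G/H$. Let
$$R=\bar P(\bar U\sh\bar U)\bar P-2\bar P\sh\bar U+2-2\,\Pi\sh\Pi.$$
Since $[\h,\m]\subset\m$, the operator $\Pi\sh\Pi$ vanishes on $\m$. So the formula for the Ricci tensor in \cite[7.38]{Be} reads $4\,\mathrm{Ric}(X,X)=\langle RX,X\rangle$ for $X\in\m$. If $X\in\h$, then $\ad X$ commutes with $\bar U$ and $\Pi$, and therefore
$$\langle(\bar P\sh\bar U+\Pi\sh\Pi)X,Y\rangle=-\tr\big((\bar P\bar U+\Pi)\ad X\ad Y\big)=\langle X,Y\rangle.$$
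It follows that $R$ vanishes on $\h$. Hence the equation $4\,\mathrm{Ric}=\Lambda\langle\bar P\cdot,\cdot\rangle$ holds as soon as the form $\langle(R-\Lambda\bar P)\cdot,\cdot\rangle$ vanishes on one complement of $\h$. On the complement $P^{-1}\m$ we have $\bar PX=PX$. This proves the following.

\begin{proposition}\label{lift}
Let $\Lambda>0$, and let $P$ be positive definite and $\Ad H$-invariant. If
$$F_H(P):=P(\bar U\sh\bar U)P-2\bar P\sh\bar U+2-2\,\Pi\sh\Pi-\Lambda P$$
vanishes, then $\bar P$ is an Einstein metric on $G/H$ with Einstein constant $\Lambda/4$.
\end{proposition}

We shall treat $F_H$ as a perturbation of the map for trivial $H$, which is
$$F(P)=P(U\sh U)P-2P\sh U+2-\Lambda P.$$
The derivative of $F$ at a point $P_0$ with inverse $U_0$ is
\begin{equation}\label{L}
L(A)=AMP_0+P_0MA-\Lambda A-2P_0(U_0\sh A')P_0-2U_0\sh A+2P_0\sh A',
\end{equation}
where $M=U_0\sh U_0$ and $A'=U_0AU_0$.

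\section{The linearized Einstein equation on $G$}

Fix $0<\delta\leq\frac13$. From now on $C$ stands for a power of $1/\delta$ whose exponent is an absolute constant, which may change from line to line. The symbol $O(x)$ denotes a quantity bounded by $Cx$. In this section we assume $N\geq C$.

Let $V=V_1\oplus V_2$ be an orthogonal decomposition with $w_i=\dim V_i/N\geq\delta$. It defines an involution $\sigma$ of $\g$ and a decomposition
$$\g=\kk\oplus\p,\qquad\kk=\kk_1\oplus\kk_2\oplus\z.$$
Here $\kk_i$ is $\mathfrak{so}(V_i)$, $\mathfrak{su}(V_i)$ or $\mathfrak{sp}(V_i)$. The center $\z$ of $\kk$ has dimension one if $\mathbb F=\mathbb C$, and is zero otherwise. Denote by $\Pi_0,\Pi_1,\Pi_2,\Pi_3$ the projections onto $\z,\kk_1,\kk_2,\p$. Put
$$q=w_1w_2,\quad t=\frac1{1+\sqrt q},\quad a=w_1t,\quad b=w_2t,\quad\Lambda=\frac1t+qt.$$
Since $(1-q)t+1/t=2$, we have
\begin{equation}\label{ab}
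\frac{w_1}a+w_2a=\frac{w_2}b+w_1b=2-w_1a-w_2b=\Lambda.
\end{equation}
We study $L$ at the point
$$P_0=\Lambda\Pi_0+a\Pi_1+b\Pi_2+\Pi_3,$$
on the space $\mathcal S=\Sym(\kk)\oplus\Sym(\p)$ of symmetric operators commuting with $\sigma$.

\subsection{The decomposition of $\mathcal S$}
We recall some facts on tensor representations, see \cite{FH}. A module of $\kk_i$ has \emph{degree} $j$ if its complex irreducible summands occur in the traceless tensors of order $j$ on $V_i$, mixed tensors being allowed for $\mathbb F=\mathbb C$. For $j\leq4$, the formula $(\mu,\mu+2\rho)$ shows that the Casimir operator of $\kk_i$ with respect to $\langle\cdot,\cdot\rangle$ acts on such a summand by
\begin{equation}\label{cas}
jw_i/2+O(1/N).
\end{equation}
The same holds for $\g$, with $1$ in place of $w_i$.

The space $\Her_0(V)$ of traceless Hermitian operators on $V$ has degree 2. It embeds in $\Sym(\g)$ by $S\mapsto\hat S$, where $\hat SX$ is the projection of $SX+XS$ to $\g$. We have
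\begin{align*}
\Sym(\g)&=\mathbb R\oplus\Her_0(V)\oplus(\text{degree }4),\\
\Sym(\kk_i)&=\mathbb R\oplus\Her_0(V_i)\oplus(\text{degree }4),\\
\Sym(\p)&=\mathbb R\oplus\Her_0(V_1)\oplus\Her_0(V_2)\oplus(\text{bidegree }(2,2)),
\end{align*}
and $\kk_1\otimes\kk_2$ has bidegree $(2,2)$. Hence there is an orthogonal decomposition
$$\mathcal S=\mathcal D\oplus\mathcal R_1\oplus\mathcal R_2\oplus\mathcal W\oplus\mathcal Z$$
with the following summands.
\begin{enumerate}
\item $\mathcal D$ is spanned by $\Pi_1,\Pi_2,\Pi_3$.
\item $\mathcal R_i$ is spanned by $S^\kk=\Pi_i\hat S\Pi_i$ and $S^\p=\Pi_3\hat S\Pi_3$ for $S\in\Her_0(V_i)$.
\item $\mathcal W$ is the sum of the summands of total degree 4 in $\Sym(\kk_1)$, $\Sym(\kk_2)$, $\kk_1\otimes\kk_2$ and $\Sym(\p)$.
\item $\mathcal Z$ consists of the operators $Z\otimes Y+Y\otimes Z$ with $Z\in\z$ and $Y\in\kk$.
\end{enumerate}
The ratios of $|\Pi_1|,|\Pi_2|,|\Pi_3|$ and $N$ are bounded by $C$. By diagonalizing $S$, we see that the ratios of $|S^\kk|$ and $|S^\p|$ are bounded by $C$ too.

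\begin{lemma}\label{table}
Up to errors of Hilbert--Schmidt norm $O(|A|/N)$, we have $\Pi_0\sh A=0$, and the other products $\Pi_j\sh A$ are given in Table 1. There $S\in\Her_0(V_1)$, and the case of $V_2$ is symmetric. For products of two projections, the errors also have operator norm $O(1/N)$.
\end{lemma}

\begin{table}[htb]
\centering
Table 1: The products $\Pi_j\sh A$\\[3pt]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc|cc|c}
\hline
$A$&$\Pi_1$&$\Pi_2$&$\Pi_3$&$S^\kk$&$S^\p$&$\mathcal W\oplus\mathcal Z$\\
\hline
$\Pi_1\sh A$&$w_1\Pi_1$&$0$&$\frac{w_1}2\Pi_3$&$\frac{w_1}2S^\kk$&$0$&$0$\\
$\Pi_2\sh A$&$0$&$w_2\Pi_2$&$\frac{w_2}2\Pi_3$&$0$&$\frac{w_2}2S^\p$&$0$\\
$\Pi_3\sh A$&$\frac{w_1}2\Pi_3$&$\frac{w_2}2\Pi_3$&$\Pi_0+w_2\Pi_1+w_1\Pi_2$&$\frac{w_1}2S^\p$&$\frac{w_2}2S^\kk$&$0$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
A unit vector $Z\in\z$ has $\|\ad Z\|^2=1/\dim\p=O(N^{-2})$, and $|\ad Y|^2=\langle Y,Y\rangle$ for every $Y$. By (\ref{sharp}), this gives the statements on $\Pi_0$ and on $\mathcal Z$. The map $A\mapsto\Pi_j\sh A$ is self-adjoint, so the $\mathcal Z$-component of $\Pi_j\sh A$ is $O(|A|/N)$ for every $A$.

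Let $\mathfrak l$ be $\kk_1$, $\kk_2$ or $\g$. Its Casimir operator on $\g$ is $\Omega=\Pi_{\mathfrak l}\sh1$. If $\tilde\Omega$ is its Casimir operator on $\Sym(\g)$, then (\ref{sharp}) gives
\begin{equation}\label{id}
2\,\Pi_{\mathfrak l}\sh A=\Omega A+A\Omega-\tilde\Omega(A).
\end{equation}
For $\mathfrak l=\kk_i$, the operator $\Omega$ is $w_i+O(1/N)$ on $\kk_i$, $w_i/2+O(1/N)$ on $\p$, and zero on the other summands. So (\ref{cas}) and (\ref{id}) give the first two rows. The first three entries of the last row follow from commutativity and $1\sh1=1$.

For $\mathfrak l=\g$, we find that $A\mapsto1\sh A$ is $\frac12+O(1/N)$ on $\Her_0(V)$ and $O(1/N)$ on the part of degree 4. The space $\mathcal W$ lies in this part, because the $(\kk_1\oplus\kk_2)$-module $\mathbb R\oplus\Her_0(V)$ has only summands of total degree at most 2. Since $\Pi_3=1-\Pi_0-\Pi_1-\Pi_2$, this completes the last column.

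Finally, $\hat S-S^\kk-S^\p$ lies in $\mathcal Z$. The $\mathcal Z$-component of $1\sh\hat S=(\frac12+O(1/N))\hat S$ shows that this difference is $O(|\hat S|/N)$. Subtracting the first two rows from the same identity, we get
$$\Pi_3\sh(S^\kk+S^\p)=\tfrac{w_2}2S^\kk+\tfrac{w_1}2S^\p+O(|\hat S|/N).$$
By $[\p,\kk]\subset\p$ and $[\p,\p]\subset\kk$, multiplication by $\Pi_3$ maps each of $\Sym(\kk)$ and $\Sym(\p)$ into the other. This gives the two remaining entries.
\end{proof}

By Table 1 and (\ref{ab}), up to errors of operator norm $O(1/N)$,
$$MP_0=\Lambda\Pi_\kk+\frac2t\Pi_3,\qquad2P_0\sh U_0=2\Pi_\kk+\Big(\frac2t+2-\Lambda\Big)\Pi_3.$$
It follows that $\|F(P_0)\|=O(1/N)$. Now insert these values and Table 1 into (\ref{L}), and omit the term $\Pi_0$ in the table, which has norm $|\Pi_0|=O(|\Pi_3|/N)$. We obtain an operator $L_0$ which preserves the five summands of $\mathcal S$ and satisfies
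\begin{equation}\label{L0}
|L(A)-L_0(A)|=O(|A|/N).
\end{equation}
We compute $L_0$ on each summand.

\subsection{The operator $L_0$ on $\mathcal W\oplus\mathcal Z$}
Here all products in Table 1 vanish. So $L_0$ is multiplication by $\Lambda\geq1$ on the summands in $\Sym(\kk)$, and by $4/t-\Lambda=3/t-qt\geq1$ on those in $\Sym(\p)$.

\subsection{The operator $L_0$ on $\mathcal R_1$ and $\mathcal R_2$}
Let $A=\xi S^\kk+\zeta S^\p\in\mathcal R_1$. Then $A'=a^{-2}\xi S^\kk+\zeta S^\p$, and Table 1 gives
$$2(y_1\Pi_1+y_2\Pi_2+\Pi_3)\sh A=(w_1y_1\xi+w_2\zeta)S^\kk+(w_1\xi+w_2y_2\zeta)S^\p.$$
By (\ref{L}) and (\ref{ab}), $L_0$ acts on $(\xi,\zeta)$ by the matrix
$$\begin{pmatrix}w_2a&-w_2a^2\\-w_1&2/t-\Lambda+w_2b\end{pmatrix}.$$
Since $\frac23\leq t<1$, its determinant satisfies
$$q\big(1+(w_2-w_1-q)t^2\big)\geq qt^2(2w_2-q)\geq qt^2w_2\geq1/C.$$
The same holds on $\mathcal R_2$ by symmetry.

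\subsection{The operator $L_0$ on $\mathcal D$}
By Table 1, $L_0$ is the derivative at $(a,b,1)$ of the map which sends $(x_1,x_2,x_3)$ to
$$\Big(w_1+w_2\frac{x_1^2}{x_3^2}-\Lambda x_1,\ \ w_2+w_1\frac{x_2^2}{x_3^2}-\Lambda x_2,\ \ 2-\frac{w_1x_1+w_2x_2}{x_3}-\Lambda x_3\Big).$$
With $u=\Lambda-2qt\geq\frac34$, its matrix is
$$\begin{pmatrix}-u&0&-2w_2a^2\\0&-u&-2w_1b^2\\-w_1&-w_2&(1-2q)t-\Lambda\end{pmatrix}.$$
Using $a^2+b^2=(1-2q)t^2$, we find the determinant $u\Lambda((1-2q)t-u)=-2\sqrt q\,u\Lambda$. Its absolute value is at least $1/C$.

\subsection{The inverse of $L$ in the operator norm}\label{inv}
The three computations and (\ref{L0}) give $|L(A)|\geq|A|/C$ on $\mathcal S$. Thus every complex eigenvalue of $L|_{\mathcal S}$ has modulus at least $1/C$. By Lemma~\ref{bound}, we also have $\|L(A)\|\leq C\|A\|$.

The operator $L$ commutes with $\kk_1\oplus\kk_2$, and the number of irreducible summands of $\mathcal S\otimes\mathbb C$ under this algebra is bounded by an absolute constant. By Schur's lemma, the degree of the minimal polynomial of $L|_{\mathcal S}$ is bounded by the same constant. So we have a relation $\prod_j(1-L/\lambda_j)=0$ with a bounded number of factors and with $|\lambda_j|\geq1/C$. It expresses $L^{-1}$ as a polynomial in $L$ of bounded degree, with coefficients bounded by $C$. Hence $\|L^{-1}(A)\|\leq C\|A\|$.

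\subsection{The standard metric}\label{standard}
We also need a second choice of $(P_0,\Lambda,\mathcal S)$. Take $P_0=1$ and $\Lambda=1$, and let $\mathcal S$ be the orthogonal complement of $\Her_0(V)$ in $\Sym(\g)$. Then $F(P_0)=0$ and $L(A)=A-2(1\sh A)$. The eigenvalues of $L$ on $\mathcal S$ are $-1$ and $1+O(1/N)$. So the argument of \S\ref{inv} applies, with $\g$ in place of $\kk_1\oplus\kk_2$.

Collecting these facts, we obtain the following proposition.

\begin{proposition}\label{lin}
Let $N\geq C$. For both choices of $(P_0,\Lambda,\mathcal S)$, we have $\|F(P_0)\|\leq C/N$, the operator $L$ is invertible on $\mathcal S$, and $\|L^{-1}(A)\|\leq C\|A\|$ for all $A\in\mathcal S$.
\end{proposition}

\section{Einstein metrics on homogeneous spaces with small isotropy}

\subsection{Existence}
Assume that no constituent has dimension strictly between $(1-\delta)N$ and $N$. Put
$$\eta=\Big(\frac{1+\dim H}{N^2}\Big)^{1/4},$$
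and assume $\eta\leq1/C$. Since $1/N\leq\eta^2$, this includes the condition $N\geq C$. We solve $F_H(P)=0$ in three steps.

\medskip
{\bf Step 1}: the choice of $P_0$. Suppose first that $V$ is reducible. Then there is an $H$-invariant decomposition $V=V_1\oplus V_2$ with $w_1,w_2\geq\delta$. Indeed, if some constituent has dimension at least $\delta N$, take it for $V_1$. Otherwise add constituents until the dimension first reaches $\delta N$; it is then less than $2\delta N\leq(1-\delta)N$. Take $(P_0,\Lambda,\mathcal S)$ for this decomposition. Let $\hat\h$ be the sum of $\z$ and the projections of $\h$ to $\kk_1$ and $\kk_2$.

If $V$ is irreducible, take the data of \S\ref{standard} and $\hat\h=\h$. In this case $H$ fixes no nonzero element of $\Her_0(V)$, so every $\Ad H$-invariant symmetric operator lies in $\mathcal S$.

Let $\mathcal S^H$ be the space of $\Ad H$-invariant elements of $\mathcal S$. It contains $P_0$ and is preserved by $L$, hence by $L^{-1}$. The map $F_H$ commutes with all automorphisms of $\g$ which preserve $\h$, including $\sigma$ in the reducible case. So it sends positive definite elements of $\mathcal S^H$ into $\mathcal S^H$.

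In both cases $\hat\h$ is a subalgebra containing $\h$, of dimension at most $2\dim H+1$, and the projection $\hat\Pi$ onto it commutes with $P_0$. By Lemma~\ref{bound},
\begin{equation}\label{small}
\|\hat\Pi\sh1\|\leq C\eta^2.
\end{equation}

{\bf Step 2}: the comparison of $F_H$ with $F$. Let $P=P_0+A$ with $A\in\mathcal S^H$ and $\|A\|\leq\delta/3$. Since $P_0\geq2\delta/3$, the operator norms of $P,U,\bar P,\bar U$ are at most $C$. We have
$$0\leq P-\bar P\leq C\,P\Pi P\leq C(P_0\Pi P_0+A\Pi A)\leq C(\hat\Pi+\|A\|^2).$$
From $U-\bar U=U\Pi+\Pi U-\Pi U\Pi$ and the Cauchy--Schwarz inequality, we get
$$\pm(U-\bar U)\leq C(\eta+\eta^{-1}\hat\Pi).$$
By Lemma~\ref{bound} and (\ref{small}), each of $E=P-\bar P$, $E=U-\bar U$ and $E=\Pi$ satisfies $\|E\sh B\|\leq C(\eta+\|A\|^2)\|B\|$ for all $B$. The operators $\bar P,\bar U,\Pi$ occur in $F_H$ only inside the product $\sh$. Therefore
$$\|F_H(P)-F(P)\|\leq C(\eta+\|A\|^2).$$
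Moreover $\|U-U_0+A'\|\leq C\|A\|^2$, so Lemma~\ref{bound} gives $\|F(P)-F(P_0)-L(A)\|\leq C\|A\|^2$.

\medskip
{\bf Step 3}: the fixed point. Define $T(A)=A-L^{-1}F_H(P_0+A)$. By Step 2 and Proposition~\ref{lin},
$$\|T(A)\|\leq C_0(\eta+\|A\|^2),$$
where $C_0$ is a fixed power of $1/\delta$. Suppose that $4C_0^2\eta\leq1$ and $2C_0\eta\leq\delta/3$. Then the continuous map $T$ sends the ball $\|A\|\leq2C_0\eta$ of $\mathcal S^H$ into itself. By Brouwer's theorem it has a fixed point. That is, there is $P$ with
\begin{equation}\label{sol}
F_H(P)=0,\qquad\|P-P_0\|\leq C\eta.
\end{equation}
By Proposition~\ref{lift}, $\bar P$ is an Einstein metric on $G/H$.

\medskip
If $1\leq\dim H\leq\delta^c\dim G$, then $\eta^4\leq6\delta^c$, because $\dim G\leq3N^2$. So all our conditions on $\eta$ hold when $c$ is a large absolute constant. If $\dim H=0$, the standard metric is Einstein. Thus we have proved our main theorem.

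\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $0<\delta\leq\frac13$, let $G$ be $SO(N)$, $SU(N)$ or $Sp(N)$, and let $H$ be a closed subgroup with $\dim H\leq\delta^c\dim G$. Assume that $H$ is irreducible on $V$, or that every constituent has dimension at most $(1-\delta)N$. Then $G/H$ admits a $G$-invariant Einstein metric.
\end{theorem}

\begin{remark}
Examples of the type found in \cite{WZ} show that the assumption on constituents is needed. Let $H$ be a compact simple adjoint group of rank at least 2 and dimension $n$, and embed $H\subset SO(n)\subset G=SO(n+1)$ by the adjoint representation. Then $\dim H/\dim G=2/(n+1)$ is arbitrarily small. Since $SO(n)/H$ is isotropy irreducible \cite{Wo}, there are two isotropy summands, of dimensions $n(n-3)/2$ and $n$. The Ricci eigenvalues of the metric $(y,1)$ are
$$r_1=\frac{n+2+y^2}{4(n-1)y},\qquad r_2=\frac12-\frac{(n-3)y}{4(n-1)}.$$
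The equation $r_1=r_2$ is $(n-2)y^2-2(n-1)y+n+2=0$, with discriminant $4(5-2n)<0$. So there is no invariant Einstein metric.
\end{remark}

\subsection{Subgroups with small constituents}
Assume that every constituent has dimension at most $\varepsilon N$. Then $\dim H\leq3\varepsilon N^2$ and $N\geq1/\varepsilon$, so $\eta^4\leq4\varepsilon$. Fix $w\in(0,1)$ and take $\delta=\frac12\min(w,1-w)$. There is an invariant decomposition with $|w_1-w|\leq\varepsilon$. For small $\varepsilon$, the three steps apply to it and give a solution (\ref{sol}).

Let $n=\dim G/H$. The number $\Lambda(\det\bar P|_\m)^{1/n}$ is the Einstein constant times $\mathrm{vol}^{2/n}$, up to a factor which depends only on $G/H$. So it takes the same value on homothetic metrics. The eigenvalues of $\bar U|_\m$ interlace those of $U$, and hence
$$\log\det\bar P|_\m=\log\det P+O(\dim H).$$
By (\ref{sol}), as $\varepsilon\to0$ our number converges, uniformly in $G$ and $H$, to
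$$\varphi(w)=\Lambda\,a^{w_1^2}\,b^{w_2^2}\big|_{w_1=w}.$$
The function $\varphi$ is continuous, tends to $1$ as $w\to0$, and has $\varphi(\frac12)=5/\sqrt{27}\neq1$. Choosing $m$ points at which it has distinct values, we get the next theorem.

\begin{theorem}\label{many}
For every $m$ there is $\varepsilon>0$ with the following property. If $H$ is a closed subgroup of $G=SO(N)$, $SU(N)$ or $Sp(N)$ whose constituents all have dimension at most $\varepsilon N$, then $G/H$ admits at least $m$ pairwise nonhomothetic invariant Einstein metrics.
\end{theorem}

\begin{remark}
For example, let $G=SU(N)$ and $H=S(U(1)SO(n_1)\times\cdots\times U(1)SO(n_k))$, where $\sum n_i=N$ and $3\leq n_i\leq\varepsilon N$. Every proper intermediate subalgebra generates a proper subalgebra together with $\mathfrak s(\mathfrak u(n_1)\oplus\cdots\oplus\mathfrak u(n_k))$. So the poset of intermediate subalgebras is contractible, and the criteria of \cite{Bo1,Gr} do not apply to $G/H$, while Theorem~\ref{many} does.
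\end{remark}

\subsection{Almost all semisimple subgroups}
Let $a_N$ be the number of isomorphism classes of pairs $(\h,V)$, where $\h$ is compact semisimple or zero, and $V$ is a faithful $\h$-module of dimension $N$ over $\mathbb F$. Each class corresponds to one or two conjugacy classes of connected semisimple subgroups of $G$. Fix $0<\varepsilon<1$ and put $s=\lceil\varepsilon N\rceil$. Let $b_N$ be the number of classes with a constituent $W$ of dimension at least $s$.

We first bound $b_N$ from above. Write $V=W\oplus V'$ and $\h=\h'\oplus\h''$, where $\h''$ is the kernel of $V'$. After adding trivial summands, $(\h',V')$ is one of $a_{N-s}$ pairs. The module $W$ is determined by a complex irreducible module of dimension at most $2N$. This is a tensor product of at most $\log_2(2N)$ nontrivial modules of simple ideals, and every simple ideal of $\h''$ occurs. For each factor there are $O(N)$ choices of the ideal, which is a simple ideal of $\h'$ or a new simple algebra of rank at most $N$. By Weyl's dimension formula, the coordinates $m_i$ of its highest weight satisfy $\prod(m_i+1)\leq2N$, which leaves $\exp O(\log^2N)$ choices. Hence
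$$b_N\leq a_{N-s}\exp O(\log^3N).$$

Next we bound $a_N$ from below. Take a partition $(\mu_i)$ of $\lfloor s/2\rfloor$ whose parts are not all 1. Restrict or extend the scalars of the $\mathfrak{su}(2)$-module $\bigoplus\mathbb C^{\mu_i}$ to $\mathbb F$, and add trivial summands to get a module $E$ of dimension $s$. For any pair $(\h',V')$ of dimension $N-s$, form $(\h'\oplus\mathfrak{su}(2),V'\oplus E)$. This pair, with the ideal $\mathfrak{su}(2)$ marked, determines $(\h',V')$ and the partition. There are at most $N$ simple ideals to mark, so
$$a_N\geq a_{N-s}\,\big(p(\lfloor s/2\rfloor)-1\big)/N,$$
where $p$ is the partition function.

Since $\log p(k)\sim\pi\sqrt{2k/3}$, there is $\gamma>0$ with $2b_N/a_N\leq e^{-\gamma\sqrt N}$ for large $N$. Together with Theorem~\ref{many}, this gives the following theorem.

\begin{theorem}\label{almost}
For every $m$ there is $\gamma>0$ such that the following holds for all large $N$. Let $G$ be $SO(N)$, $SU(N)$ or $Sp(N)$. For all conjugacy classes of connected semisimple subgroups $H\subset G$, except a proportion at most $e^{-\gamma\sqrt N}$, the space $G/H$ admits at least $m$ pairwise nonhomothetic invariant Einstein metrics.
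\end{theorem}

\section{The finiteness of invariant Einstein metrics}

In this section $G$ is any compact semisimple Lie group. Assume that $\m=\m_1\oplus\cdots\oplus\m_\ell$, where the summands are irreducible and pairwise inequivalent, and let $d_i=\dim\m_i$. In terms of the structure constants $[ijk]$ of \cite{WZ}, the Ricci eigenvalues of the metric $(x_1,\dots,x_\ell)$ are
$$r_i=\frac1{2x_i}+\frac1{4d_i}\sum_{j,k}[ijk]\Big(\frac{x_i}{x_jx_k}-\frac{2x_j}{x_ix_k}\Big).$$
The scalar curvature $\mathrm{sc}=\sum d_ir_i$ satisfies $d\,\mathrm{sc}=-\sum d_ir_i\,dx_i/x_i$. Up to scaling, the Einstein metrics are the positive solutions of
\begin{equation}\label{sys}
r_1=\cdots=r_\ell=1.
\end{equation}
These are likelihood equations \cite{BF}. We use an argument at infinity of a kind familiar for such equations, compare \cite{SV}.

With the extra variables $1/x_i$, the complex solutions of (\ref{sys}) form a variety in $\mathbb C^{2\ell}$ defined by $\ell$ quadrics and $\ell$ equations of degree at most 3. By B\'ezout's inequality, its components have degree at most $6^\ell$. Suppose that it is infinite. Cutting with generic hyperplanes, we find in it an irreducible curve of degree at most $6^\ell$. On this curve $\mathrm{sc}=\sum d_i$ is constant, so
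$$\sum_id_i\frac{dx_i}{x_i}=0.$$
Some $x_j$ is not constant, so it has a pole at a point of the smooth projective model of the curve. Let $\nu_i$ be the order of $x_i$ at that point. Then $\nu_j\neq0$ and $|\nu_i|\leq6^\ell$ for all $i$. Taking the residue gives $\sum d_i\nu_i=0$. Thus we have the following theorem.

\begin{theorem}\label{finite}
Assume that the isotropy summands of $G/H$ are pairwise inequivalent, and that their dimensions satisfy no nontrivial relation $\sum d_i\nu_i=0$ with integers $|\nu_i|\leq6^\ell$. Then (\ref{sys}) has finitely many complex solutions. In particular, the finiteness conjecture holds for $G/H$.
\end{theorem}

For $k\geq3$, $n_i\geq3$ and $N=n_1+\cdots+n_k$, consider the flag manifolds
$$SO(N)\Big/\prod SO(n_i),\qquad SU(N)\Big/S\Big(\prod U(n_i)\Big),\qquad Sp(N)\Big/\prod Sp(n_i).$$
For $k=3$ they are three-locally-symmetric. In general they have $\ell=\binom k2$ inequivalent summands, of dimensions $n_in_j\dim_{\mathbb R}\mathbb F$. So Theorem~\ref{finite} applies unless $(n_1,\dots,n_k)$ lies on one of finitely many quadrics $\sum_{i<j}\nu_{ij}n_in_j=0$.

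\begin{corollary}
For every $k$, the finiteness conjecture holds for these flag manifolds whenever $(n_1,\dots,n_k)$ lies outside a finite union of quadric hypersurfaces depending only on $k$. In particular, it holds for a set of $k$-tuples of density one.
\end{corollary}

\end{document}
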